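\documentclass{amsart}
\title[Realization of Kossowski metrics]{A direct proof of the realization
theorems\\ for Kossowski metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R45; Secondary 53A05}
\keywords{Kossowski metric, frontal, isometric realization, conormal vector field}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}

\begin{document}

\begin{abstract}
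Extending a theorem of Kossowski, Honda, Naokawa, Umehara and Yamada showed
that every real analytic Kossowski metric is locally induced by a frontal in
Euclidean $3$-space, with prescribed normal curvature and torsion along a
curve. They also showed that the metric decides whether this frontal has a
cuspidal edge, a swallowtail or a cuspidal cross cap. Their proof solves the
Gauss and Codazzi equations on a coherent tangent bundle.

We give a shorter proof of these results. The frontal is obtained directly
from one Cauchy problem of Janet's type for a tangent vector and the unit
conormal vector. The type of its singular point is read off from one identity
along the singular curve.
\end{abstract}
\maketitle

\section*{Introduction}

All objects are real analytic unless otherwise stated, and we work with germs
at a point $p$ of a $2$-manifold $M^2$.

A map $f:M^2\to\R^3$ is a \emph{frontal} if it has a unit normal vector field
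$\nu$, and a \emph{wave front} if, in addition, $(f,\nu)$ is an immersion. We
say that $f$ has a \emph{cuspidal edge}, a \emph{swallowtail} or a
\emph{cuspidal cross cap} at $p$ if coordinate changes in the source and the
target turn it into the germ at the origin of
\[
 (u^2,u^3,v),\qquad (3u^4+u^2v,\,4u^3+2uv,\,v),\qquad (u,v^2,uv^3),
\]
respectively. If $\gamma$ is a curve in $M^2$ and $\hat\gamma:=f\circ\gamma$
is regular, the \emph{normal curvature} along $\gamma$ is
$\hat\gamma''\cdot\nu/|\hat\gamma'|^2$. At a point $q$ where $df$ has rank
one, this number is the same for all such curves through $q$, since the
symmetric forms $df\cdot df$ and $-df\cdot d\nu$ both descend to the line
$T_qM^2/\ker df_q$. It is called the \emph{limiting normal curvature}
$\kappa_\nu(q)$.

Let $ds^2=\inner{\,}{\,}=E\,du^2+2F\,du\,dv+G\,dv^2$ be a positive
semi-definite metric. A non-zero vector of length zero is a \emph{null
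vector}. A point is \emph{semi-definite} if it carries a null vector, and
\emph{regular} otherwise.

\begin{definition}[\cite{K,HNUY}]
We call $ds^2$ a \emph{Kossowski metric} if the following hold at every
semi-definite point $q$:
\begin{enumerate}
\item[(K1)] $EG-F^2=\lambda^2$ near $q$, for a function $\lambda$ with
 $d\lambda(q)\ne0$;
\item[(K2)] for all vector fields $V,W,Z$ such that $Z_q$ is null, the Koszul
 expression
 \begin{multline*}
  V\inner WZ+W\inner VZ-Z\inner VW\\
  +\inner{[V,W]}Z-\inner{[V,Z]}W-\inner{[W,Z]}V
 \end{multline*}
 vanishes at $q$.
\end{enumerate}
\end{definition}

A change of coordinates multiplies $\lambda$ by the Jacobian, so (K1) does not
depend on the coordinates. Suppose that $p$ is semi-definite. Then
$\{\lambda=0\}$ is a regular curve $\sigma(t)$ with $\sigma(0)=p$, and the null
directions along it are spanned by a vector field $\eta(t)$
(cf.\ Lemma~\ref{lem:rank}). We set
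\begin{equation}\label{eq:delta}
 \delta(t):=\det(\sigma'(t),\eta(t)).
\end{equation}
The point $p$ is \emph{of type $A_2$} if $\delta(0)\neq0$, and \emph{of type
$A_3$} if $\delta(0)=0\ne\delta'(0)$.

Let $K$ be the Gaussian curvature of $ds^2$. The function
$\check K:=K\lambda$ extends analytically across $\sigma$
(cf.\ \cite{K,HHNSUY}; this will also come out of our proof), and
$\Omega:=\check K\,du\wedge dv$ is called the \emph{Euler form}. The point $p$
is \emph{parabolic} if $\Omega(p)=0$. At a point of type $A_2$, one writes
$\Omega'(p)$ for the derivative of $\Omega$ along $\sigma$ with respect to arc
length. Thus $\Omega(p)=0\neq\Omega'(p)$ means that $\check K\circ\sigma$ has a
simple zero at $t=0$.

By a \emph{realization} of $ds^2$ we mean a frontal germ $f$ at $p$ with
$df\cdot df=ds^2$. Kossowski \cite{K} found realizations by wave fronts at
non-parabolic points. Honda, Naokawa, Umehara and Yamada generalized and
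refined his result as follows.

\begin{introtheorem}[{\cite[Theorem A]{HNUY}}]\label{thm:A}
At any semi-definite point $p$, a real analytic Kossowski metric has a
realization $f$ with $\kappa_\nu(p)\ne0$. For every such $f$,
\begin{enumerate}
\item $f$ is a wave front at $p$ $\iff$ $\Omega(p)\ne0$;
\item $p$ is a cuspidal edge $\iff$ $p$ is of type $A_2$ and $\Omega(p)\ne0$;
\item $p$ is a swallowtail $\iff$ $p$ is of type $A_3$ and $\Omega(p)\ne0$;
\item $p$ is a cuspidal cross cap $\iff$ $p$ is of type $A_2$ and
 $\Omega(p)=0\ne\Omega'(p)$.
\end{enumerate}
\end{introtheorem}

Two germs $f_1,f_2$ are \emph{strongly congruent} if $f_2=T\circ f_1$ for an
isometry $T$ of $\R^3$.

\begin{introtheorem}[{\cite[Theorem B]{HNUY}}]\label{thm:B}
Let $ds^2$ be a real analytic Kossowski metric, $p$ any point, and $\gamma(t)$
a curve with $\gamma(0)=p$ and $\inner{\gamma'(0)}{\gamma'(0)}>0$. Given
function germs $\omega(t)$ and $\mu(t)$, there is a realization $f$ such that
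\begin{enumerate}
\item the normal curvature along $\gamma$ is $e^{\omega}$, for one of the two
 choices of $\nu$, and
\item the torsion of $f\circ\gamma$ is $\mu$.
\end{enumerate}
Such realizations form at most two strong congruence classes, and only one if
$\mu\equiv0$. They are immersions if $p$ is regular, and wave fronts with
$\kappa_\nu(p)\ne0$ if $p$ is a non-parabolic semi-definite point.
\end{introtheorem}

Varying the two functions produces isometric deformations:

\begin{introcorollary}[{\cite[Corollary C]{HNUY}}]\label{cor:C}
If $\omega$ and $\mu$ depend analytically on a parameter $s$ in an interval,
then $f$ can be chosen to depend analytically on $s$.
\end{introcorollary}

Our aim is to give these results a short proof. The argument in \cite{HNUY}
follows Kossowski's route through the second fundamental form. It attaches a
coherent tangent bundle to $ds^2$ by \cite{HHNSUY}, solves the Gauss and
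Codazzi equations there, and recovers $f$ from the fundamental theorem for
frontals \cite{SUY}. It then computes the torsion in terms of the Cauchy data.
The singular point is identified by means of the cuspidal and product
curvatures of \cite{MSUY}, separately for points of type $A_2$ and for the
others.

We need none of these steps. We write $ds^2=E\,du^2+g^2dv^2$, where $g$ changes
sign across $\sigma$, and look for $f$ with $f_v=gN$ and $|N|=1$. The pair
$(f_u,N)$ satisfies a first order system, \eqref{eq:system} below, which does
not degenerate where $g$ vanishes. Its Cauchy data are the space curve
$f\circ\gamma$ and one of two normal fields along it, and this gives the count
in Theorem~\ref{thm:B}. The four equivalences in Theorem~\ref{thm:A} all come
from the identity \eqref{eq:key}. Besides classical curve and surface theory,
we use only the Cauchy--Kowalevski theorem and the standard criteria for the
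three singularities (Facts~\ref{fact:crit} and~\ref{fact:CK}). The proof in
\cite{HNUY} depends on both of these as well.

Solving for the map itself is Janet's method for Riemannian metrics
(\cite{J}, cf.\ \cite[Chapter 11]{Sp}). The closest earlier work is that of
Naokawa, Umehara and Yamada \cite{NUY}, continued in \cite{HNSUY}. They adapt
Janet's method by writing $f_v=v\psi$, and our system is modelled on theirs.
That substitution requires the initial curve to be a singular curve consisting
of points of type $A_2$, so it does not reach swallowtails or a general
$\gamma$. The new point here is to divide by $g$ instead of by a coordinate.
The position of the singular set then plays no role, and the quotient is a
unit vector orthogonal to $f_u$, which reduces the verification to a few lines.

Section~\ref{sec:1} sets up the coordinates and determines the singular points
of a given realization. Section~\ref{sec:2} constructs the realizations and
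proves the assertions above. Section~\ref{sec:3} discusses the limits of the
method, and an appendix checks that the criteria for singularities hold with
analytic coordinate changes.

\section{Kossowski metrics}\label{sec:1}

From now on, $ds^2$ is a Kossowski metric.

\subsection{Orthogonal coordinates and the conormal vector field}

The first two lemmas are known (cf.\ \cite{K,HNUY}), and we include short
proofs.

\begin{lemma}\label{lem:rank}
The metric has rank one at each semi-definite point. In particular, some curve
through that point has unit speed.
\end{lemma}

\begin{proof}
If the rank were zero at the origin, the non-negative functions $E$ and $G$
would be $O(r^2)$, where $r^2=u^2+v^2$. Then $\lambda^2\le EG=O(r^4)$, which
contradicts $d\lambda\ne0$.
\end{proof}

\begin{lemma}\label{lem:coord}
Let $\gamma$ be a unit speed curve with $\gamma(0)=p$. There are coordinates
$(u,v)$ with $\gamma(u)=(u,0)$, and functions $g\not\equiv0$ and $k$, such that
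\begin{equation}\label{eq:metric}
 ds^2=E\,du^2+g^2dv^2,\qquad E(u,0)=1,\qquad E_v=-2gk.
\end{equation}
\end{lemma}

\begin{proof}
Take coordinates $(x,y)$ with $\gamma(x)=(x,0)$. The vector field
\[
 \partial_y-\frac{\inner{\partial_x}{\partial_y}}
                 {\inner{\partial_x}{\partial_x}}\,\partial_x
\]
is transversal to $\gamma$ and orthogonal to $\partial_x$. Give the coordinates
$(u,v)$ to the point reached from $\gamma(u)$ by its flow in time $v$. Then
$y=v$, so $\partial_u$ is a multiple of $\partial_x$, and $F=0$.

If $p$ is regular, put $g:=\sqrt G$ and $k:=-E_v/(2g)$. Otherwise put
$g:=\lambda/\sqrt E$, so that $G=g^2$ and $dg(p)\ne0$. On $\{g=0\}$ the vector
$\partial_v$ is null, and (K2) with $V=W=\partial_u$, $Z=\partial_v$ gives
$E_v=0$ there. Since $g$ can be taken as a coordinate function, it divides
$E_v$.
\end{proof}

We use these coordinates in the rest of Sections~\ref{sec:1} and~\ref{sec:2}.

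\begin{lemma}\label{lem:N}
A map $f$ is a realization if and only if there is a map $N$ with
\begin{equation}\label{eq:N}
 f_v=gN,\qquad |N|=1,\qquad f_u\cdot N=0,\qquad |f_u|^2=E.
\end{equation}
In this case $f_{uu}\cdot N=k$.
\end{lemma}

\begin{proof}
If \eqref{eq:N} holds, then $df\cdot df=ds^2$, and
\begin{equation}\label{eq:nu}
 \nu:=f_u\times N/\sqrt E
\end{equation}
is a unit normal vector field. Conversely, given a realization, put
$N:=\nu\times f_u/\sqrt E$. Then $f_v=hN$ for a function $h$ with $h^2=g^2$. By
analyticity $h\equiv g$ or $h\equiv-g$, so $N$ or $-N$ satisfies \eqref{eq:N}.
Finally,
\[
 g\,f_{uu}\cdot N=f_{uu}\cdot f_v=-f_u\cdot f_{uv}=-E_v/2=gk,
\]
and we may cancel $g\not\equiv0$.
\end{proof}

The map $N$ is determined by $f$. We call it the \emph{conormal vector field}
of $f$, and we choose $\nu$ as in \eqref{eq:nu}.

\subsection{Singular points of realizations}

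We recall the usual criteria.

\begin{fact}[{\cite[Proposition 1.3]{KRSUY}, \cite[Corollary 1.5]{FSUY}}]
\label{fact:crit}
Let $p$ be a singular point of a frontal $f$ at which $\det(f_u,f_v,\nu)$ has
non-zero differential. Let $\sigma(t)$ be a regular parametrization of the
singular set with $\sigma(0)=p$, and let $\eta(t)$ span $\ker df$ along it.
Define $\delta$ by \eqref{eq:delta}, and set
$\psi:=\det\bigl((f\circ\sigma)',d\nu(\eta),\nu\bigr)$. Then $p$ is
\begin{enumerate}
\item[(i)] a cuspidal edge $\iff$ $f$ is a wave front at $p$ and
 $\delta(0)\ne0$;
\item[(ii)] a swallowtail $\iff$ $f$ is a wave front at $p$ and
 $\delta(0)=0\neq\delta'(0)$;
\item[(iii)] a cuspidal cross cap $\iff$ $\delta(0)\ne0$ and
 $\psi(0)=0\ne\psi'(0)$.
\end{enumerate}
\end{fact}

\begin{proposition}\label{prop:type}
If $p$ is semi-definite and $f$ is a realization with $\kappa_\nu(p)\ne0$, then
{\rm(1)--(4)} of Theorem~\ref{thm:A} hold.
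\end{proposition}

\begin{proof}
We have $\det(f_u,f_v,\nu)=g\sqrt E=\lambda$. So Fact~\ref{fact:crit} applies,
with the same $\sigma$ as for the metric and with $\eta=\partial_v$. At regular
points, the Theorema Egregium gives
\[
 \check K=K\det(f_u,f_v,\nu)=\det(\nu_u,\nu_v,\nu),
\]
and the right-hand side is the analytic extension of $\check K$ across
$\sigma$.

Along $\sigma$ we have $f_v=0$, and hence $\nu_v\cdot f_u=\nu_u\cdot f_v=0$.
Thus $\nu_v=DN$ there, for a function $D(t)$. Since $N\times\nu=f_u/\sqrt E$
and $\nu_u\cdot f_u=-E\kappa_\nu$, we obtain
\begin{equation}\label{eq:key}
 \check K=-\sqrt E\,\kappa_\nu\,D\qquad\text{along }\sigma.
\end{equation}

As $f_u(p)\ne0=f_v(p)$, the map $(f,\nu)$ is an immersion at $p$ exactly when
$D(0)\ne0$. So \eqref{eq:key} proves (1), and then (i) and (ii) give (2) and
(3). If $\sigma(t)=(u(t),v(t))$, then $\delta=u'$ and
$(f\circ\sigma)'=\delta f_u$. Therefore
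\[
 \psi=\delta\sqrt E\,D=-\delta\,\check K/\kappa_\nu ,
\]
and (iii) gives (4).
\end{proof}

\begin{remark}
The identity \eqref{eq:key} is a common form of the two product formulas
$\kappa_\Pi=\kappa_\nu\kappa_c$ and $\mu_\Pi=\kappa_\nu\mu_c$ of \cite{MSUY}.
No distinction of cases arises, because $\partial_v$ is null along the whole of
$\sigma$, whatever the type of $p$.
\end{remark}

\section{Construction of isometric realizations}\label{sec:2}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{fact}[Cauchy--Kowalevski, cf.\ \cite{KP}]\label{fact:CK}
Let $z_0(u)$ be an analytic $\R^m$-valued germ at $0$, and let $\Phi$ be an
$\R^m$-valued map which is analytic near $(0,0,z_0(0),z_0'(0))$. Then the
problem
\[
 z_v=\Phi(u,v,z,z_u),\qquad z(u,0)=z_0(u)
\]
has exactly one analytic solution germ at the origin. The same is true when $u$
stands for several variables.
\end{fact}

\begin{proposition}\label{prop:cauchy}
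Let $c(u)$ be a unit speed space curve, and $n(u)$ a unit vector field along it
such that
\begin{equation}\label{eq:data}
 c'\cdot n=0,\qquad c''\cdot n=k(u,0),\qquad \det(c',n,c'')\ne0.
\end{equation}
Then exactly one realization satisfies $f(u,0)=c(u)$ and $N(u,0)=n(u)$.
\end{proposition}

\begin{proof}
Consider the following system for two $\R^3$-valued maps $X$ and $N$:
\begin{equation}\label{eq:system}
\begin{aligned}
 X_v&=(gN)_u,\\
 N\cdot N_v&=0,\\
 X\cdot N_v&=-g_u,\\
 X_u\cdot N_v&=k_v-g_{uu}+g|N_u|^2,
\end{aligned}
\end{equation}
with $X(u,0)=c'(u)$ and $N(u,0)=n(u)$. The initial values of $N$, $X$, $X_u$
are linearly independent. By Cramer's rule, the last three equations therefore
express $N_v$ as an analytic function of $(u,v,X,N,X_u,N_u)$. So there is a
unique solution, by Fact~\ref{fact:CK}.

Whenever $X_v=(gN)_u$ and $|N|=1$, the relations $N_u\cdot N=0$ and
$N_{uu}\cdot N=-|N_u|^2$ give
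\[
 (X\cdot N)_v=X\cdot N_v+g_u,\qquad
 (X_u\cdot N)_v=X_u\cdot N_v+g_{uu}-g|N_u|^2.
\]
For such $X$ and $N$, the last two equations of \eqref{eq:system} are thus
equivalent to
\begin{equation}\label{eq:conserved}
 (X\cdot N)_v=0,\qquad (X_u\cdot N-k)_v=0.
\end{equation}
By Lemma~\ref{lem:N}, it follows that $(f_u,N)$ solves \eqref{eq:system} for
every realization $f$. Since $df=f_u\,du+gN\,dv$, this proves uniqueness.

For existence, let $(X,N)$ be the solution. The second equation gives $|N|=1$.
Hence \eqref{eq:conserved} holds, and \eqref{eq:data} yields $X\cdot N=0$ and
$X_u\cdot N=k$. Consequently
\[
 (X\cdot X)_v=2X\cdot(gN)_u=-2g\,X_u\cdot N=-2gk=E_v,
\]
and so $|X|^2=E$, both sides being $1$ on the $u$-axis. By the first equation,
the form $X\,du+gN\,dv$ is closed. Its primitive $f$ with $f(0,0)=c(0)$
satisfies $f(u,0)=c(u)$ and \eqref{eq:N}, and is the required realization.
\end{proof}

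Data as in \eqref{eq:data} are easy to write down. Given $\omega(u)$ and
$\mu(u)$, let $c$ be a unit speed curve with torsion $\mu$ and curvature
\begin{equation}\label{eq:kappa}
 \kappa:=\sqrt{k(u,0)^2+e^{2\omega}}>0.
\end{equation}
Let $\vect m$ and $\vect b$ be its principal normal and binormal. Since
$c''=\kappa\vect m$, exactly two unit vector fields satisfy the first two
conditions of \eqref{eq:data}, namely
\[
 n_\pm:=\frac{k(u,0)\,\vect m\pm e^\omega\,\vect b}{\kappa}.
\]
They also satisfy the third, because
\begin{equation}\label{eq:det}
 \det(c',n_\pm,c'')=\mp e^\omega.
\end{equation}
Let $f_\pm$ be the realization given by Proposition~\ref{prop:cauchy} for
$(c,n_\pm)$. By \eqref{eq:nu}, its normal curvature along $\gamma$ is the
function \eqref{eq:det}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose a unit speed curve $\gamma$ through $p$ by Lemma~\ref{lem:rank}, and
take $\omega=\mu=0$. Then $f_-$ is a realization with $\kappa_\nu(p)=1$. The
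remaining assertions are Proposition~\ref{prop:type}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Normal curvature and torsion do not depend on the parametrization, so we may
assume that $\gamma$ has unit speed. Then $f_+$ and $f_-$ satisfy (1) and (2).

Let $f$ be any realization satisfying (1) and (2). By Lemma~\ref{lem:N}, we
have $f_{uu}=kN\pm e^\omega\nu$ on the $u$-axis. So the unit speed curve
$f(u,0)$ has curvature \eqref{eq:kappa} and torsion $\mu$, and after a rigid
motion it coincides with $c$. Then $N(u,0)$ is $n_+$ or $n_-$, and
Proposition~\ref{prop:cauchy} shows that $f$ is $f_+$ or $f_-$. If
$\mu\equiv0$, the reflection in the plane of $c$ exchanges $n_+$ and $n_-$, and
hence exchanges $f_+$ and $f_-$.

If $p$ is regular, $f$ is an immersion because $df\cdot df$ is positive
definite. If $p$ is semi-definite, then $|\kappa_\nu(p)|=e^{\omega(0)}\ne0$,
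and $f$ is a wave front when $\Omega(p)\neq0$, by Proposition~\ref{prop:type}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Fix $c(0)$ and the Frenet frame at $u=0$ independently of $s$. Then $c$ and
$n_-$ are analytic in $(u,s)$. Near any value of $s$, apply Fact~\ref{fact:CK}
to \eqref{eq:system} with $(u,s)$ in place of $u$. By uniqueness, the solution
yields $f_-$ for each $s$, so $f_-$ is analytic in $(u,v,s)$.
\end{proof}

\begin{remark}
If $\mu\not\equiv0$, there are exactly two classes in Theorem~\ref{thm:B}.
Indeed, an isometry carrying $f_+$ to $f_-$ would fix the non-planar curve $c$
pointwise and so be the identity, whereas $n_+\ne n_-$.
\end{remark}

\section{A remaining problem}\label{sec:3}

Proposition~\ref{prop:cauchy} uses only \eqref{eq:metric}. It therefore holds
for every metric of that form with $g\not\equiv0$, however degenerate the zero
set of $g$ may be. What it does require is an initial curve whose velocity is
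not null. This excludes the singular curve at a point of type $A_3$, so our
argument does not answer the following question.

\begin{question}[{\cite[Question 2]{HNUY}}]
When a Kossowski metric is realized by a swallowtail, can the image of the
singular curve be prescribed?
\end{question}

\appendix
\section{Analytic coordinate changes in Fact~\ref{fact:crit}}

The criteria in \cite{KRSUY,FSUY} are stated for $C^\infty$ coordinate changes.
The implications ``$\Rightarrow$'' hold a fortiori for analytic ones (being a
wave front is invariant under coordinate changes, and the first two models are
wave fronts). For completeness, we verify ``$\Leftarrow$'' in the analytic
category. The arguments are standard: the first follows \cite{FSUY}, and the
second uses a generating family as in \cite{AGV}.

Since $df_p$ has rank one, we may assume that $f=(u,y(u,v),z(u,v))$, that
$f(0)=0$, and that $\nu$ is proportional to $(-P,-Q,1)$ with $P(0)=Q(0)=0$.
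Then
\[
 dz=P\,du+Q\,dy,\qquad f_u\times f_v=y_v\,(-P,-Q,1).
\]
So the singular set is $\{y_v=0\}$, we have $d(y_v)\ne0$ and $\eta=\partial_v$,
and $\delta$ is a non-vanishing multiple of $y_{vv}\circ\sigma$. From $d(dz)=0$
we get $P_v=-y_uQ_v$ along $\sigma$. Hence $f$ is a wave front if and only if
$Q_v(0)\ne0$, and $\psi$ is a non-vanishing multiple of
$\delta\cdot(Q_v\circ\sigma)$. All this remains valid if we change the
coordinate $v$ and keep $u$.

\smallskip
\emph{Cases {\rm(i)} and {\rm(iii)}.} Here $y_{vv}(0)\neq0$, so we can choose
$v$ such that $y=y_0(u)\pm v^2$. Since $z_v=\pm2vQ$, splitting $z$ into even
and odd parts gives
\[
 z=a(u,v^2)+v^3b(u,v^2),\qquad Q_v(u,0)=\pm\tfrac32\,b(u,0).
\]
A change of the target coordinates $(x_1,x_2,x_3)$ turns $f$ into
$(u,v^2,v^3b(u,v^2))$. In case (i), $b(0)\neq0$, and we replace $x_3$ by
$x_3/b(x_1,x_2)$ to get $(u,v^2,v^3)$. In case (iii), $b(0)=0\ne b_u(0)$, and
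we replace $x_1$ by $b(x_1,x_2)$ and $u$ by $b(u,v^2)$ to get $(u,v^2,uv^3)$.

\smallskip
\emph{Case {\rm(ii)}.} We can choose $v=Q$. At the origin, $y=y_v=y_{vv}=0$,
while $y_{uv}$ and $y_{vvv}$ are non-zero. The function $S:=vy-z$ satisfies
$S_v=y$. Hence $f$ is the projection $(v,x)\mapsto x$ of the surface
$\{H=H_v=0\}$, where
\[
 H(v,x):=S(x_1,v)-vx_2+x_3.
\]
As $H(v,0)$ has a zero of order exactly four, the Weierstrass preparation
theorem and a shift $w=v+\tau(x)$ with $\tau(0)=0$ give
\[
 H=h(v,x)\bigl(w^4+a_2(x)w^2+a_1(x)w+a_0(x)\bigr),\qquad
 h(0)\ne0,\quad a_i(0)=0.
\]
At $x=0$, we have $H_{x_j}\equiv h\sum_i(\partial a_i/\partial x_j)v^i$ modulo
$v^3$. The left-hand sides are $S_u(0,v)$, $-v$ and $1$, and they are linearly
independent modulo $v^3$ because $y_{uv}(0)\ne0$. So $(a_0,-a_1,a_2)$ is a
coordinate system on $\R^3$. In it, the projection of $\{H=H_v=0\}$ is
\[
 (w,a_2)\longmapsto(3w^4+a_2w^2,\;4w^3+2a_2w,\;a_2),
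\]
which is the standard swallowtail.

\end{document}
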